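# ADDING A LOT OF GENERIC OBJECTS BY ADDING A FEW

Claude

*Autonomous unpublished manuscript*

Over a single universe, $\nu$ Cohen reals never yield a Cohen generic sequence of length $\nu^+$. Gitik [Gi] discovered that they can, if genericity is required only over an inner model. From GCH and a cardinal $\kappa=\bigcup_n\kappa_n=\bigcup_n o(\kappa_n)$ he built a GCH extension of $V$, with the same cardinals and reals, over which $\kappa$ Cohen reals yield $\kappa^+$ Cohen reals over $V$ (see also [Gi-Go1]). Gitik and Golshani [Gi-Go2] reduced the assumption to $\kappa$ measurable cardinals below a $\kappa$ of cofinality $\omega$, and showed that this is the exact strength.

Our aim is to determine which forcing notions can replace Cohen's in this theorem. We do so for powers of small forcing notions, with any small support, and for measure algebras.

All forcing notions have a weakest condition and two incompatible conditions, and $q\le p$ means that $q$ is stronger. Write $B^X_\mu$ for the product of copies of $B$ indexed by $X$, with supports of size $<\mu$. Write $\mathrm{Add}(\mu,\nu)$ for the set of partial functions $\nu\to2$ of size $<\mu$. For models $V\subseteq V_1$, say that $Q$ *produces* $P$ if forcing over $V_1$ with $Q$, as computed in $V_1$, always adds a $V$-generic filter for $P$, as computed in $V$.

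Call a family $\langle\dot h_\alpha\mid\alpha<\lambda\rangle$ of $Q$-names *$B$-independent* if, for each finite $F\subseteq\lambda$, the product $\prod_{\alpha\in F}\dot h_\alpha$ is forced to be a generic filter on $B^F$, and every element of $B^F$ is forced into it by some condition. This notion involves only one universe and finitely many coordinates at a time.

The principal results are the following.

**Theorem 1.1.** *Assume GCH. Let $\delta<\kappa$ be infinite cardinals, with $\kappa$ measurable cardinals below $\kappa$. Then $V$ has a cofinality preserving class generic extension $V_1$, with GCH and no new subsets of $\delta$, in which the following hold for every regular $\mu\le\delta$, all cardinals $\lambda>\nu\ge\kappa$, and all forcing notions $A,B\in V$ of size at most $\delta$.*

*(a) $A^\nu_\mu$ produces $B^\lambda_\mu$ if and only if it has a $B$-independent family of size $\lambda$.*

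*(b) $\mathrm{Add}(\mu,\nu)$ produces $\mathrm{Add}(\mu,\nu^+)$ if and only if $\mathrm{cf}\,\nu\le\mu$.*

*(c) If $\mathrm{cf}\,\nu=\omega$, then $A^\nu_\omega$ produces $B^{\nu^+}_\omega$ if and only if*

$$(*)\qquad\text{in }V,\text{ for every infinite }\chi,\ \ A^\delta_\omega\times\mathrm{Add}(\omega,\chi)\text{ adds a generic filter for }B^\chi_\omega .$$

The theorem of Gitik and Golshani is the case $\mu=\omega$, $\nu=\kappa$ of (b). From (c) we deduce that $\nu$ Hechler reals added side by side produce $\nu^+$ of them, and that every forcing notion of size at most $\nu$ is a factor of one with the same behavior (Corollary 1.2).

Two further extensions suggest themselves: to random reals, and to (b) with no new sequences of length $<\mu$. Both are false.

**Theorem 2.1.** *Let $V\subseteq W$ have the same reals, and let $\nu$ be an infinite cardinal of $W$. Suppose that $W$ satisfies $\rho^{\aleph_0}\le\nu+2^{\aleph_0}$ for all $\rho<\nu$, as it does under GCH or SCH, or else that the models have the same bounded subsets of $\beth_\omega^W$. Then adding $\nu$ random reals over $W$ never yields $(\nu^+)^W$ random reals over $V$.*

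**Theorem 2.2.** *Let $V\subseteq W$ be models of GCH with the same cardinals, the same $\omega$-sequences of ordinals, and the same subsets of a regular cardinal $\mu$. Then no forcing over $W$ of size $\nu\ge\mu$ adds a $V$-generic filter for $\mathrm{Add}(\mu,\nu^+)^V$.*

Theorem 2.1 refutes [Gi, Theorem 1.2] and [Gi-Go3, Theorems 3.1 and 4.1]. Once $\aleph_1$ new reals are allowed, however, the statement for random reals becomes true, and without large cardinals.

**Theorem 3.1.** *Assume GCH and let $\theta\ge\aleph_2$ be regular. There is a cofinality preserving generic extension $V_2\models\mathrm{CH}$ containing, for each cardinal $\nu<\theta$ of cofinality $\omega$, a function $f:\nu^+\to\nu$ such that $z\circ f$ is random (Cohen) over $V$ whenever $z\in2^\nu$ is random (Cohen) over $V_2$.*

The first two steps of the forcing in Section 1, which split $\kappa^+$ into sets almost disjoint from the small sets of $V$, come from [Gi-Go2, Theorem 3.1 and Remark 3.7]. The treatment of Hechler reals adapts an argument of Truss [Tr]. Theorem 2.2 uses the counting argument of Silver [Si]. Section 3 uses the symmetric side conditions of Todorčević [To] and Asperó–Mota [As-Mo], together with their way of preserving CH. Side conditions were applied to a related problem on $\omega_2$ in [E-G-H].

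## 1. Models with the same small sets

**Proof of Theorem 1.1.** We may take $\kappa$ to be the least cardinal above $\delta$ with $\kappa$ measurables below it. Let $D$ be the set of measurables in $(\delta,\kappa)$. Then $D\cap\rho$ is bounded in every regular $\rho$, since otherwise a closure point of the enumeration of $D\cap\rho$ would contradict minimality. Call a set *small* if it belongs to $V$ and has size $<\min D$ there.

For $m\in D$ fix a nonprincipal $m$-complete ultrafilter $U_m$ on the interval $(\sup(D\cap m),m)$. For $D'\subseteq D$, let $R_{D'}$ be the forcing which picks one Prikry point for each $m\in D'$ (cf. [Fu]). A condition is a pair $(s,X)$. The *stem* $s$ picks points for finitely many $m\in D'$, and $X(m)\in U_m$ for the remaining $m$. An extension may pick further points from the sets $X(m)$ and shrink the other sets. Put $R=R_D$.

**Claim 1.1.1.** *$R$ is $\kappa^+$-c.c., preserves cofinalities and GCH, and adds no subsets to small sets. The set $S$ of generic points has order type $\kappa$ and meets each small set finitely.*

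**Proof.** Fix a sentence $\varphi$. Call a stem $t$ of $R_{D'}$ *undecided* if no condition with stem $t$ decides $\varphi$.

If $t$ is undecided and $m\in D'\setminus\mathrm{dom}\,t$, then $t\cup\{(m,x)\}$ is undecided for $U_m$-almost all $x$. Otherwise, for $x$ in some $Z\in U_m$, there are conditions $(t\cup\{(m,x)\},X_x)$ which decide $\varphi$ the same way and have the same $X_x\restriction m$. Put $X(m)=Z$, and $X(m')=\bigcap_{x\in Z}X_x(m')$ for $m'\ne m$. Then $(t,X)$ decides $\varphi$.

Suppose that $s$ is undecided. For each $m$, intersect the measure one sets just obtained over all undecided $t\supseteq s$ with $\mathrm{dom}(t\setminus s)\subseteq m$. There are fewer than $m$ such $t$, so this gives a condition. Adding points in increasing order shows that all its extensions have undecided stems, which is absurd. So $R_{D'}$ has the Prikry property, and therefore adds no bounded subsets of $\min D'$.

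For an infinite cardinal $\rho$, factor $R$ as $R_{D\setminus(\rho+1)}\times R_{D\cap(\rho+1)}$. The first factor adds no subsets of $\rho^{++}$. The second is $\rho$-centered and has size at most $\rho^+$. So $2^\rho=\rho^+$ persists. If $\rho$ is regular, the second factor is the product of an atomic (or trivial) forcing with $R_{D\cap\rho}$, which has fewer than $\rho$ stems. So $\rho$ stays regular.

Finally, $R$ has $\kappa$ stems, and any small set can be removed from all the $X(m)$ at once. $\square$

Call a function from a set of ordinals into $\kappa$ *sparse* if it is finite-to-one on every small set. Sparseness survives finite unions with disjoint domains and precomposition with injections from $V$. We shall force a sparse function on every cardinal. Fix a partition $\langle K_\sigma\mid\sigma<\kappa\rangle$ of $\kappa$ into sets of size $\kappa$.

**Claim 1.1.2.** *Let $\langle Y_\xi\mid\xi<\rho\rangle\in V$ be pairwise disjoint, let $d:\rho\to\kappa$ be sparse, and let $T\subseteq\rho$ meet each small set finitely. Suppose that $c$ is sparse on each $Y_\xi$, and that $c[Y_\xi]\subseteq K_{d(\xi)}$ for $\xi\notin T$. Then $c$ is sparse on $\bigcup_\xi Y_\xi$.*

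**Proof.** If $X$ is small, so is $Z=\{\xi\mid X\cap Y_\xi\ne\emptyset\}$. A given value in $K_\sigma$ is taken on $X\cap Y_\xi$ only if $\xi\in Z$ and either $\xi\in T$ or $d(\xi)=\sigma$. There are finitely many such $\xi$, and each contributes finitely many points. $\square$

Let $I$ be the class of regular cardinals above $\kappa$. We define $P_\Lambda$ in $V$ by recursion on the cardinals $\Lambda\ge\kappa^+$. A condition $p$ consists of:

1. an element of $R$;
2. a support $a^p\subseteq I\cap\Lambda$ which is bounded below every inaccessible;
3. for each $\gamma\in a^p$, an ordinal $\alpha^p_\gamma<\gamma$ and a nice $P_\gamma$-name $\dot c^p_\gamma$, forced by every condition to be a sparse function on $\alpha^p_\gamma$.

Off the support we read $\alpha^p_\gamma=0$. Let $q\le p$ if the $R$-part of $q$ extends that of $p$, $a^q\supseteq a^p$, and $q\restriction\gamma\Vdash\dot c^p_\gamma\subseteq\dot c^q_\gamma$ for all $\gamma\in a^p$. Thus $P_{\kappa^+}=R$, and each $P_\Lambda$ is a complete subforcing of the later ones. It is essential that the lengths $\alpha^p_\gamma$ are ordinals and not names.

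**Claim 1.1.3.** *For each $V$-cardinal $\eta\ge\kappa$, $P_{\eta^+}$ forces that $\eta$ carries a sparse function.*

**Proof.** We use induction on $\eta$. For $\eta=\kappa$ take the identity.

If $\eta\in I$, then by induction $P_\eta$ forces that every $\alpha<\eta$ carries a sparse function. So conditions can be lengthened arbitrarily at $\eta$. The generic union is total, and it is sparse because small subsets of $\eta$ are bounded.

If $\eta>\kappa$ is singular, cut it in $V$ into $\mathrm{cf}\,\eta$ bounded intervals. Apply the induction hypothesis to these intervals and to $\mathrm{cf}\,\eta$, and use Claim 1.1.2 with $T=\emptyset$. $\square$

For $u\in P_{\rho^+}$, let $u^\frown q$ be the result of replacing $q\restriction\rho^+$ by $u$.

**Claim 1.1.4.** *Let $\rho\in I\cup\{\kappa\}$ and $\rho^+<\Lambda$. Suppose that $P_{\rho^+}$ is $\rho^+$-c.c. and forces that $\dot d:\rho\to\kappa$ is sparse, and that $\dot T\subseteq\rho$ has order type $\rho$ and meets small sets finitely. Let $p\in P_\Lambda$, and let $E_i$ $(i<\rho)$ be dense open. Then there is $q\le p$ with $q\restriction\rho^+=p\restriction\rho^+$ such that each set $\{u\mid u^\frown q\in E_i\}$ is dense below $p\restriction\rho^+$.*

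*Consequently, every $\rho$-sequence of ordinals added by $P_\Lambda$ is added by $P_{\rho^+}$.*

**Proof.** We build in $V$ a decreasing sequence $\langle p_\xi\mid\xi\le\rho\rangle$ with $p_0=p$, leaving the part in $P_{\rho^+}$ unchanged. Write $\alpha^\xi_\gamma$ and $\dot c^\xi_\gamma$ for the entries of $p_\xi$. For $\gamma>\rho$ and $\zeta<\xi$, every condition of $P_\gamma$ will force

$$\dot c^\zeta_\gamma\subseteq\dot c^\xi_\gamma,\qquad\text{and}\qquad \zeta\notin\dot T\ \Longrightarrow\ \dot c^\xi_\gamma\text{ maps }[\alpha^\zeta_\gamma,\alpha^{\zeta+1}_\gamma)\text{ into }K_{\dot d(\zeta)}.$$

At limits take unions. The lengths stay below $\gamma$, and the support is legitimate, because at most $\rho$ conditions are involved and only coordinates above $\rho$ change. The sequence of lengths lies in $V$, so the unions are sparse by Claim 1.1.2.

Given $p_\xi$, choose a maximal antichain $\mathcal A_\xi$ below $p\restriction\rho^+$ whose elements $u$ are of two kinds:

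- $u\Vdash\xi\notin\dot T$;
- for some $i$, $u$ forces that $\xi$ is the $i$-th element of $\dot T$, and $u=r_u\restriction\rho^+$ for some $r_u\le p_\xi$ in $E_i$.

Conditions of these kinds are dense, and $|\mathcal A_\xi|\le\rho$. Above $\rho$, let the support of $p_{\xi+1}$ be the union of the supports of $p_\xi$ and the $r_u$. Let $\alpha^{\xi+1}_\gamma<\gamma$ be the supremum of their lengths at $\gamma$.

Using Claim 1.1.3, let $\dot c^{\xi+1}_\gamma$ name a sparse function on $\alpha^{\xi+1}_\gamma$ chosen as follows.

- If $\xi\notin T$, it extends $c^\xi_\gamma$ with values in $K_{d(\xi)}$.
- If $r_u\restriction\gamma$ is in the generic filter for some $u$ of the second kind, it extends $c^{r_u}_\gamma$.
- Otherwise it is any sparse extension of $c^\xi_\gamma$.

Induction on the coordinates gives $u^\frown p_{\xi+1}\le r_u$ for each $u$ of the second kind.

Put $q=p_\rho$. Given $i$, any condition below $p\restriction\rho^+$ has an extension $v$ which decides the $i$-th element of $\dot T$ to be some $\xi$ and lies below some $u\in\mathcal A_\xi$. Then $v^\frown q\le r_u\in E_i$. $\square$

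**Claim 1.1.5.** *Each $P_\Lambda$ preserves cofinalities and GCH, and adds no $\kappa$-sequences of ordinals over $V^R$.*

**Proof.** By induction on $\rho\in I$, the forcing $P_\rho$ has at most $\rho$ conditions up to equivalence. Indeed, $|R|=\kappa^+$, a coordinate $\gamma<\rho$ offers at most $\gamma^+$ inequivalent names, supports are bounded in $\rho$, and $\rho^{<\rho}=\rho$. If $P_\rho$ preserves cofinalities and GCH, it forces $\kappa^{<\rho}=\rho$, and so $P_{\rho^+}$ has a dense subset of size $\rho$.

Now use induction on $\Lambda$. The hypotheses of Claim 1.1.4 hold whenever $\rho^+<\Lambda$. For $\rho=\kappa$ take the identity and $S$. For $\rho\in I$ take a sparse function on $\rho$ and one of its fibers of size $\rho$. Hence $\kappa$-sequences of ordinals lie in $V^R$, and for $\rho\in I$ the $\rho$-sequences lie in an extension by a forcing of size at most $\rho$.

It follows that no regular cardinal acquires a smaller cofinality, and that GCH holds up to $\kappa$ and at every $\rho\in I$. For singular $\eta>\kappa$ we then have $2^\eta=\eta^{\mathrm{cf}\,\eta}$. This power is computed in an extension by a forcing of size $<\eta$, so it equals $\eta^+$. $\square$

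Let $V_1$ be a generic extension by $P=\bigcup_\Lambda P_\Lambda$. The proof of Claim 1.1.4 applies equally to $P$ and definable sequences of dense classes. It shows that $P$ is pretame, and that all $\rho$-sequences of ordinals are added by $P_{\rho^+}$. So $V_1\models\mathrm{ZFC}$ (see [Fr, Chapter 2]), and Claim 1.1.5 holds for $P$. Stopping at $P_\Lambda$ instead gives a set generic extension which works for all $\lambda<\Lambda$.

In $V_1$, every cardinal carries a sparse function and every subset of a small set lies in $V$. In particular, genericity for a small forcing means the same over both models.

We shall use the following fact repeatedly. If $\dot h$ names a generic filter on a forcing $C$, then every condition $q$ has a *reduction*: some $b\in C$ such that each $b'\le b$ is forced into $\dot h$ by an extension of $q$. Otherwise $q$ would force $\dot h$ to miss a dense set.

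**Sufficiency in (a).** Let $\langle\dot h_\alpha\mid\alpha<\lambda\rangle$ be $B$-independent for $Q=A^\nu_\mu$, and let $c:\lambda\to\kappa$ be sparse. Since $Q\cong Q^\kappa_\mu$, forcing with $Q$ adds generic filters $G_\sigma\subseteq Q$ for $\sigma<\kappa$. Put

$$H=\{b\in(B^\lambda_\mu)^V\mid b(\alpha)\in\dot h_\alpha[G_{c(\alpha)}]\text{ for all }\alpha\in\mathrm{dom}\,b\}.$$

This set is upward closed and its elements are pairwise compatible. So it suffices to show that it meets every maximal antichain $\mathcal A\in V$.

By the $\Delta$-system lemma $|\mathcal A|\le\delta^+$. Hence the union $X$ of the supports in $\mathcal A$ is small, and each $F_\sigma=X\cap c^{-1}\{\sigma\}$ is finite.

Let $p\in Q^\kappa_\mu$. For $\sigma\in\mathrm{dom}\,p$ choose a reduction $b_\sigma\in B^{F_\sigma}$ of $p(\sigma)$. Then $b=\bigcup_\sigma b_\sigma$ has size $<\mu$, and it lies in $V$ because it is a subset of $X\times B$. Take $e\in B^X_\mu$ extending both $b$ and an element of $\mathcal A$.

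For each of the fewer than $\mu$ many $\sigma$ such that $F_\sigma$ meets $\mathrm{dom}\,e$, extend $p(\sigma)$ to force $e\restriction F_\sigma$ into $\prod_{\alpha\in F_\sigma}\dot h_\alpha$. This is possible by the choice of $b_\sigma$ if $\sigma\in\mathrm{dom}\,p$, and by independence otherwise. The resulting condition forces $e\in H$.

**Necessity in (a).** Let $\langle\dot h_\alpha\mid\alpha<\lambda\rangle$ be $Q$-names for the coordinates of a $V$-generic filter on $B^\lambda_\mu$. Call $\alpha$ *full* if every $b\in B$ is forced into $\dot h_\alpha$ by some condition.

**Claim 1.1.6.** *There are $\lambda$ full coordinates.*

**Proof.** Suppose that an interval of length $\mu$ contains none, and choose a counterexample $b_\alpha$ for each $\alpha$ in it. This sequence lies in $V$. By density, some $b_\alpha$ belongs to $h_\alpha$, a contradiction. $\square$

Let $\mathbb B$ be the Boolean completion of $Q$. Since $Q\cong Q\times Q$ and $Q$ has an antichain of size $\mu$, we have $|\mathbb B|^\mu=|\mathbb B|$. A generic filter on $B^\lambda_\mu$ gives $\lambda$ distinct subsets of $\mu$, so $\lambda\le|\mathbb B|$.

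By the Balcar–Franěk theorem [Ba-Fr], an infinite complete Boolean algebra has an independent subset of its own cardinality. Take independent elements $u_{\alpha,n}\in\mathbb B$ for $\alpha<\lambda$ and $n<\omega$. Let $\dot n_\alpha$ be the least $n$ with $u_{\alpha,n}$ in the generic filter, or $0$ if there is none. Any finitely many $\dot n_\alpha$ can be forced to take prescribed values.

Now regard $Q$ as $Q\times Q^\omega_\mu$. For full $\alpha$, read $\dot n_\alpha$ from the first factor and evaluate $\dot h_\alpha$ in the $\dot n_\alpha$-th copy of $Q$. Finitely many of the resulting filters are mutually generic: decide the $\dot n_\alpha$ and take reductions copy by copy. They can be made to contain any prescribed conditions, by making the $\dot n_\alpha$ distinct and using fullness. So they form a $B$-independent family.

**Proof of (b).** Let $A=B$ consist of a weakest condition and two atoms. Then $A^\nu_\mu$ is $\mathrm{Add}(\mu,\nu)$, and a $B$-independent family is just an independent subset of its completion. The completion has size $\nu^\mu$, which under GCH exceeds $\nu$ exactly when $\mathrm{cf}\,\nu\le\mu$. Apply (a) and [Ba-Fr].

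**Sufficiency in (c).** We have $A^\nu_\omega\cong A^\delta_\omega\times A^\nu_\omega$, and the second factor adds $\nu$ Cohen reals. By (b), it therefore adds a $V$-generic $H\subseteq\mathrm{Add}(\omega,\nu^+)$. The filter $g$ on the first factor is generic over $V[H]$. By $(*)$, $V[g\times H]$ contains a generic filter for $B^{\nu^+}_\omega$. This direction uses no bound on the sizes of $A$ and $B$.

**Necessity in (c).** Let $\dot h_\alpha$ $(\alpha<\nu^+)$ name the coordinates of the generic filter produced, and let $\langle\nu_n\mid n<\omega\rangle$ be increasing and cofinal in $\nu$. Write $e^*G$ for the pullback of a generic filter along an injection $e$ of index sets. By the $\delta^+$-c.c., there are injections $e_\alpha:\delta\to\nu$ and nice $A^\delta_\omega$-names $\tau_\alpha$ such that

$$\dot h_\alpha[G]=\tau_\alpha[e_\alpha^*G].$$

Since $2^\delta<\nu$, there is a set $Z$ of $\nu^+$ full coordinates on which $\tau_\alpha=\tau$ and all the sets $e_\alpha^{-1}[\nu_n]=Y_n$ are constant.

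Call $(n,e_\alpha\restriction Y_n)$ the *$n$-th node* of $\alpha$. By GCH there are only $\nu$ nodes. Discard every $\alpha$ having a node shared by at most $\nu$ members of $Z$. This removes at most $\nu$ ordinals. Among the rest, a closure argument gives a nonempty countable $Z_0$ such that every node of a member of $Z_0$ is shared by infinitely many members of $Z_0$.

Let $\mathcal T$ be the countable tree of these nodes, and let $a=\bigcup_{\alpha\in Z_0}\mathrm{ran}\,e_\alpha$. After identifying $a$ with $\delta$ and $Z_0$ with $\omega$, the objects $\tau$, $\mathcal T$ and $\langle e_\alpha\mid\alpha\in Z_0\rangle$ lie in $V$. There too, $A^a_\omega$ forces that finitely many distinct members of $Z_0$ give mutually generic filters, and each member is full.

Let $C$ be the countable forcing which chooses some $j<\omega$ and a branch through $\mathcal T$, hence an injection $\delta\to a$. Force over $V$ with $(A^a_\omega)^\omega_\omega\times C^\chi_\omega$. This gives $\langle G_j\mid j<\omega\rangle$ and $\langle(j_\beta,e^\beta)\mid\beta<\chi\rangle$. Put

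$$g_\beta=\tau[(e^\beta)^*G_{j_\beta}].$$

**Claim 1.1.7.** *$\langle g_\beta\mid\beta<\chi\rangle$ is $V$-generic for $B^\chi_\omega$.*

**Proof.** Fix a dense set $E\subseteq B^\chi_\omega$ and a condition. The condition specifies elements $p_j\in A^a_\omega$, almost all trivial, and a pair $(j_\beta,t_\beta)$ for each $\beta$ in a finite set $F$.

Choose distinct $\alpha_\beta\in Z_0$ for $\beta\in F$, with $t_\beta$ a node of $\alpha_\beta$. For each $j$, take a reduction of $p_j$ with respect to the names $\dot h_{\alpha_\beta}$ with $j_\beta=j$. Together these form an element of $B^F$. Extend it to some $b\in E$. Then extend the $p_j$ so that

$$p_{j_\beta}\Vdash b(\beta)\in\dot h_{\alpha_\beta}\qquad\text{for }\beta\in F.$$

For $\beta\in\mathrm{dom}\,b\setminus F$, arrange the same by fullness, using distinct unused indices $j_\beta$ and arbitrary $\alpha_\beta\in Z_0$.

In each case the pullback of $p_{j_\beta}$ along $e_{\alpha_\beta}$ forces $b(\beta)\in\tau$. Its support is finite, so it is contained in $Y_n$ for all large $n$. Make $t_\beta$ the $n$-th node of $\alpha_\beta$ for such an $n$. The resulting condition forces $b(\beta)\in g_\beta$ for every $\beta\in\mathrm{dom}\,b$. $\square$

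Now $(A^a_\omega)^\omega_\omega\cong A^\delta_\omega$. Also, $\mathrm{Add}(\omega,\chi)$ adds a generic filter for $C^\chi_\omega$ whenever $C$ is countable, since the product of $C$ with Cohen forcing is equivalent to Cohen forcing. This proves $(*)$, and with it the theorem. $\square$

**Corollary 1.2.** *In $V_1$, let $\nu\ge\kappa$ have cofinality $\omega$.*

*(a) If $\mathbb D$ is Hechler forcing, then $\mathbb D^\nu_\omega$ produces $\mathbb D^{\nu^+}_\omega$.*

*(b) Every forcing $B\in V$ of size at most $\nu$ is a factor of some $A\in V$ of size $|B|+\aleph_0$ such that $A^\nu_\omega$ produces $A^{\nu^+}_\omega$. If all finite powers of $B$ are c.c.c., then so is $A^\nu_\omega$.*

**Proof.** In both cases it suffices to verify $(*)$.

(a) Conditions of $\mathbb D$ are pairs $(s,f)\in\omega^{<\omega}\times\omega^\omega$, promising that the generic real extends $s$ and is at least $f$ from $|s|$ on. Let $d$ be a Hechler real. In $V[d]$, let $C$ consist of the conditions $(s,d)$ and a weakest element. It is countable, so $\chi$ Cohen reals give a generic sequence of reals for $C^\chi_\omega$.

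A maximal antichain $\mathcal A\in V$ of $\mathbb D^\chi_\omega$ is countable, and it stays maximal in $V[d]$ by $\Pi^1_1$-absoluteness. So any $r\in C^\chi_\omega$ is compatible with some $b\in\mathcal A$. Take a common extension whose stems are so long that, beyond them, $d$ dominates the functions in $b$. These stems, paired with $d$, extend $r$ and force that the generic reals obey $b$. So the reals are $\mathbb D^\chi_\omega$-generic over $V$.

(b) Let $B'$ consist of the finite sets $p\subseteq(\omega^{<\omega}\setminus\{\emptyset\})\times B$ such that, for every $t$, the set of *labels along $t$*, namely $\{b\mid(s,b)\in p\text{ for some }s\subseteq t\}$, has a lower bound. Order $B'$ by reverse inclusion. Put $B_0=B$ and $B_{n+1}=B_n'$, and let $A$ be the finite support product of the $B_n$.

Force with $A$, and add Cohen reals $y_{\beta,n}\in\omega^\omega$ for $\beta<\chi$ and $n<\omega$. Let $g_{\beta,n}\subseteq B_n$ be the upward closure of the labels along $y_{\beta,n}$ in the generic filter on $B_{n+1}$. Its elements are pairwise compatible.

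Fix a condition and a dense set $E\subseteq A^\chi_\omega$. Lengthen the finitely many Cohen stems so that they are pairwise incomparable and none is an initial segment of a labelled node. Take lower bounds of the labels along them, and extend this tuple to some $b\in E$. Give each further coordinate $(\beta,n)$ of $b$ a stem of length one with its own unused entry. Then, for every coordinate $(\beta,n)$ of $b$, attach the label $b(\beta,n)$ to its stem. The result is a condition forcing $b$ into the product of the $g_{\beta,n}$. This proves $(*)$.

For the chain condition, associate with $p\in B'$ its finite set $N$ of labelled nodes, and a tuple in $B^N$ of lower bounds for the labels along them. Conditions with the same $N$ and compatible tuples are compatible, and there are countably many $N$. So for any forcing $C$, if all $C\times B^m$ are c.c.c., then so are all $C\times(B')^m$. By induction, all finite products of copies of the $B_n$ are c.c.c., and hence so is $A^\nu_\omega$. $\square$

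## 2. Models with the same reals or the same countable sequences

By "$\lambda$ random reals over $V$" we mean, as in [Gi-Go3], a generic object for the measure algebra on $2^\lambda$. Equivalently, this is a point of $2^\lambda$ outside every Baire null set coded in $V$. We write $\mathbf m$ for product measure.

**Proof of Theorem 2.1.** Work in $W$, and put $\lambda=\nu^+$. Suppose that a condition $p$ of the measure algebra on $2^\nu$ forces $\dot z\in2^\lambda$ to be random over $V$. For $\alpha<\lambda$ choose a clopen set $f(\alpha)$ with

$$\mathbf m\big([\![\dot z(\alpha)=1]\!]\,\triangle\,f(\alpha)\big)<\mathbf m(p)/8 .$$

There are $\nu$ clopen sets, so we regard $f$ as a function into $\nu$.

**Claim 2.1.1.** *There is no sequence $\langle\{\alpha_k,\beta_k\}\mid k<\omega\rangle\in V$ of disjoint pairs with $f(\alpha_k)=f(\beta_k)$ for all $k$.*

**Proof.** For such a sequence, each $u_k=[\![\dot z(\alpha_k)\ne\dot z(\beta_k)]\!]$ has measure $<\mathbf m(p)/4$. By the strong law of large numbers in $V$, the condition $p$ forces that $\{k\mid\dot z(\alpha_k)\ne\dot z(\beta_k)\}$ has density $1/2$. So $\frac1n\sum_{k<n}1_{u_k}\to\frac12$ almost everywhere on $p$. Integrating over $p$ gives $\mathbf m(p)/2\le\mathbf m(p)/4$, which is absurd. $\square$

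We now find such a sequence. If $\nu<2^{\aleph_0}$, then $V$ has an injection of $\lambda$ into the reals. Every $\omega$-sequence in $\lambda$ is then coded by a real and lies in $V$, so any infinite fiber of $f$ supplies the pairs.

Suppose next that $\nu\ge2^{\aleph_0}$ and $\rho^{\aleph_0}\le\nu$ for all $\rho<\nu$. For $i<\lambda$, choose an injective $\omega$-sequence $x_i$ in $[\omega_1\cdot i,\omega_1\cdot(i+1))$ such that $f\circ x_i$ is bounded in $\nu$. Any sequence will do if $\mathrm{cf}\,\nu>\omega$, and the pigeonhole principle gives one otherwise.

Each $x_i$ is contained in a countable interval, so it is coded by a real and belongs to $V$. There are only $\nu$ bounded $\omega$-sequences in $\nu$. Hence $f\circ x_i=f\circ x_j$ for some $i\ne j$, contradicting the claim.

Finally, suppose that the models have the same bounded subsets of $\beth_\omega$. If $\nu<\beth_\omega$, then $f\in V$ and we are done. Otherwise we use Shelah's revised GCH theorem [Sh]. It gives an infinite regular $\theta<\beth_\omega$ and a family $\mathcal F$ of $\nu$ subsets of $\theta\times\nu$, each of size at most $\theta$, such that every subset of size $\theta$ is covered by fewer than $\theta$ members of $\mathcal F$. Since $2^\theta\le\nu$, we may close $\mathcal F$ under subsets.

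For each $i<\lambda$, the graph of $\xi\mapsto f(\theta\cdot i+\xi)$, $\xi<\theta$, then contains an infinite member of $\mathcal F$. Two of these graphs contain the same one. So the two functions agree on an infinite subset of $\theta$. That subset lies in $V$, which again contradicts the claim. $\square$

The proofs for random reals in [Gi] and [Gi-Go3] prevent collisions between finitely many coordinates. Claim 2.1.1 shows why this is not enough: randomness constrains infinitely many pairs of coordinates without deciding any one of them.

**Question.** Does Theorem 2.1 hold for all pairs with the same cardinals and reals, with no further assumption?

For $\mathrm{cf}\,\nu=\mu$, the forcing $\mathrm{Add}(\mu,\nu)$ has size $\nu$. So Theorem 2.2 shows that the new $\omega$-sequences in Theorem 1.1(b) are unavoidable, even when $\mu$ is uncountable.

**Proof of Theorem 2.2.** Otherwise a single condition forces the generic function $\nu^+\to2$ to be constant on a set $T\in W$ of size $\nu^+$. By genericity, $T$ has no subset of size $\mu$ in $V$.

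Every subset of $\mu^{+n}$ of size $\mu$ lies in $V$. This follows by induction on $n$, since for $n>0$ such a set is bounded. Hence $\nu\ge\mu^{+\omega}$. It suffices to find $n\ge1$ and a set in $V$ of size $\mu^{+n}$ which contains $\mu^{+n}$ points of $T$.

**Claim 2.2.1.** *For some $n\ge1$, no $V$-regular cardinal above $\mu^{+n}$ has $W$-cofinality $\mu^{+n}$.*

**Proof.** Otherwise choose a counterexample $\rho_n$ for each $n$. These are distinct singular cardinals of $W$ above $\mu$. Pass to an increasing subsequence, with supremum $\rho>\mu^{+\omega}$.

By GCH, $\prod_n\rho_n$ has a scale of length $\rho^+$ in $V$. There are no new $\omega$-sequences, so it remains a scale in $W$. But in $W$ the product has a cofinal subset of size at most $(\mu^{+\omega})^{\aleph_0}\le\rho$, while $\rho^+$ is regular. This is a contradiction. $\square$

Put $\theta=\mu^{+n}$ for such an $n$. Let $\eta$ be the least size of a set in $V$ containing at least $\theta$ points of $T$, and suppose that $\eta>\theta$. Shrinking $T$ and applying a bijection from $V$, we may assume that $T\subseteq\eta$ has size $\theta$ and that its bounded parts are smaller. Then $\mathrm{cf}^W\eta=\theta$, and by the claim $\mathrm{cf}^V\eta=\theta$ as well.

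Fix in $V$ a continuous increasing sequence $\langle\eta_i\mid i<\theta\rangle$ of cardinals above $\theta$ with limit $\eta$. Fix also enumerations $\langle x_{i,\xi}\mid\xi<\eta_i^+\rangle$ of the countable subsets of $\eta_i$, allowing repetitions. The set

$$E=\{i<\theta\mid\mathrm{cf}\,i=\omega\text{ and }\sup(T\cap\eta_i)=\eta_i\}$$

is stationary in $W$. For $i\in E$ choose $g(i)$ so that $x_{i,g(i)}$ is a subset of $T$ cofinal in $\eta_i$.

**Claim 2.2.2.** *Some $h\in V\cap\prod_i\eta_i^+$ exceeds $g$ on a stationary subset of $E$.*

**Proof.** Suppose not. In $V$ there are $\eta^+$ functions in $\prod_i\eta_i^+$, any two of which differ from some point on. Each of them is at most $g$ on a stationary subset of $E$.

In $W$, code the ordinals $\le g(i)$ injectively by ordinals below $\eta_i$. By Fodor's lemma, each of our functions has its codes bounded below $\eta$ on some stationary set. By GCH there are only $\eta$ possibilities for this set together with the codes on it. So two of the functions agree on an unbounded set, a contradiction. $\square$

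Choose in $V$ injections $j_i:h(i)\to\eta_i$. By Fodor's lemma there is $\zeta<\eta$ such that $g(i)<h(i)$ and $j_i(g(i))<\zeta$ for unboundedly many $i\in E$. The set

$$\bigcup\{x_{i,\xi}\mid i<\theta,\ \xi<h(i),\ j_i(\xi)<\zeta\}$$

belongs to $V$ and has size $<\eta$. It contains a cofinal subset of $T$, hence $\theta$ points of $T$. This contradicts the choice of $\eta$. $\square$

## 3. Models with the same cofinalities and few new reals

**Proof of Theorem 3.1.** A *weight* is a function $w\in V$ from $\theta\times\omega$ to the nonnegative rationals such that $\{x\mid w(x)>\varepsilon\}$ is finite for each $\varepsilon>0$. We identify $w$ with its restriction to its countable support, and write $w(s)=\sum_{x\in s}w(x)$. The plan is to add, while preserving CH, a function $k:\theta\to\omega$ such that

$$(**)\qquad\sum_{\alpha<\theta}w(\alpha,k(\alpha))<\infty\quad\text{for every weight }w.$$

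By a *model* we now mean a countable $N\prec H(\theta)$. Its *height* is $N\cap\omega_1$. The unique isomorphism between isomorphic models $N,N'$ is denoted by $\Psi_{N,N'}$.

**Definition 3.1.1.** A condition of $\mathbb P$ is a finite set $p$ of models, weights and pairs from $\theta\times\omega$ such that:

1. any two models $N,N'\in p$ of equal height are isomorphic, $\Psi_{N,N'}$ fixes $N\cap N'$ pointwise, and $\Psi_{N,N'}[p\cap N]\subseteq p$;
2. if $M,N\in p$ and $M$ has smaller height, then $M\in N'$ for some $N'\in p$ of the same height as $N$;
3. the pairs in $p$ form a function $s^p$;
4. $w(s^p)<1$ for each weight $w\in p$.

The order is reverse inclusion.

Observe that for a model $M\in p$ and any $y\in M$,

$(\dagger)$ the set of copies $\Psi_{M,M'}(y)$, where $M'\in p$ has the height of $M$, is closed under all maps $\Psi_{L,L'}$ of $p$ for which $L$ has at least that height.

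To see this, let $z=\Psi_{M,M'}(y)\in L$. Choose $L_0\in p$ of the height of $L$ with $M'=L_0$ or $M'\in L_0$. Since $z\in L_0\cap L$, we have $\Psi_{L,L'}(z)=\Psi_{L_0,L'}(z)$. This is the copy of $y$ in $\Psi_{L_0,L'}[M']\in p$.

Let $N$ be a model in a condition $q$. Then $q\cap N$ is a condition. For clause 2, take a witness in $q$, find some $N'\in q$ of the height of $N$ containing it, and apply $\Psi_{N',N}$.

If $r\in N$ is a condition containing $q\cap N$, put $r_{N'}=\Psi_{N,N'}(r)$ for each $N'\in q$ of the height of $N$, and let

$$q\oplus r=q\cup\bigcup_{N'}r_{N'} .$$

**Claim 3.1.2.** *$q\oplus r$ satisfies clauses 1–3, and it satisfies clause 4 for the weights in the sets $r_{N'}$.*

**Proof.** Each $r_{N'}$ is a condition. We have $(q\oplus r)\cap N'=r_{N'}$, because $q\cap N'\subseteq r_{N'}$ and the isomorphisms fix intersections. This gives clause 3. It also gives the assertion on weights, since a weight in $N'$ has its support inside $N'$.

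For models of height at least that of $N$, clause 1 follows from $(\dagger)$ and clause 1 for $q$. Every lower model of $q\oplus r$ lies in some $r_{N'}$. If $M_1\in r_{N_1}$ and $M_2\in r_{N_2}$ have equal height, their isomorphism is $\Psi_{N_1,N_2}$ followed by an isomorphism between two models of $r_{N_2}$. Both maps fix $M_1\cap M_2$ and preserve membership in $q\oplus r$.

Clause 2 holds within each $r_{N'}$ for heights below that of $N$. For the other heights, use $r_{N'}\subseteq N'$ and clause 2 for $q$. $\square$

**Claim 3.1.3.** *Suppose that $q\in E\subseteq\mathbb P$, $N\in q$ and $N\prec(H(\theta),\in,E)$. Then there is $r\in E\cap N$ containing $q\cap N$ such that $q\oplus r$ is a condition.*

**Proof.** Let $m=|s^q|$, and let $\ell$ be the number of models in $q$. Choose $\varepsilon>0$ with $w(s^q)+m\ell\varepsilon<1$ for all weights $w\in q$.

Let $F$ be the set of pairs $y\in N$ such that $w(\Psi_{N,N'}(y))>\varepsilon$ for some weight $w\in q$ and some $N'\in q$ of the height of $N$. It is finite, so $F\in N$.

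The condition $q$ itself witnesses that there is $r\in E$ with

$$r\supseteq q\cap N,\qquad|s^r|=m,\qquad s^r\cap F\subseteq q\cap N.$$

Take such an $r$ in $N$. Passing from $q$ to $q\oplus r$ adds at most $m\ell$ pairs, and each weight of $q$ is at most $\varepsilon$ on each of them. Now apply Claim 3.1.2. $\square$

**Claim 3.1.4.** *$\mathbb P$ is proper and $\aleph_2$-c.c., and it preserves CH.*

**Proof.** Let $N^*$ be a countable elementary submodel of a large $H(\chi)$, containing $\mathbb P$ and $p$. Then $p\cup\{N^*\cap H(\theta)\}$ is a condition, and it is $N^*$-generic by Claim 3.1.3. So $\mathbb P$ is proper.

Given $p_i\in\mathbb P$ and $\tau_i\in H(\theta)$ for $i<\omega_2$, choose countable $N_i\prec(H(\theta),\in,\mathbb P)$ containing them. By CH and the $\Delta$-system lemma, there are $i\ne j$ and an isomorphism $\Psi:N_i\to N_j$ which fixes the intersection and sends $(p_i,\tau_i)$ to $(p_j,\tau_j)$. By Claim 3.1.2, $q_0=\{N_i,N_j\}\oplus p_i$ is a condition extending $p_i$ and $p_j$. This gives the chain condition.

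Suppose that $p$ forces the nice names $\tau_i$ $(i<\omega_2)$ to denote distinct subsets of $\omega$. Form $q_0$ as above, with all $p_i=p$. By symmetry, we may assume that some $q\le q_0$ forces $n\in\tau_i\setminus\tau_j$ for some $n$. We may also assume that $q$ lies in

$$E=\{r\mid r\le a\text{ for some }(\check n,a)\in\tau_i\}.$$

Take $r\in E\cap N_i$ from Claim 3.1.3. Then $q\oplus r$ extends $\Psi(r)$, which forces $n\in\tau_j$. This is a contradiction. $\square$

Let $V_2$ be a generic extension by $\mathbb P$, and let $k$ be the union of the functions $s^p$ over the generic filter. Every object has a finite orbit under the isomorphisms of a condition $p$. Indeed, apply $(\dagger)$ to a model of least height meeting the orbit, if there is one.

So any $\alpha\notin\mathrm{dom}\,s^p$ can be added to the domain, by giving its whole orbit one sufficiently large value. Likewise, for any weight $w$ we can add the orbit of $\varepsilon w$ for a small enough rational $\varepsilon>0$. Thus $k$ is total and satisfies $(**)$.

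Let $\nu<\theta$ have cofinality $\omega$. Fix in $V$ distinct sequences $x_\alpha\in\nu^\omega$ for $\alpha<\nu^+$. Identify $\nu^{<\omega}$ with $\nu$, and put

$$f(\alpha)=x_\alpha\restriction k(\alpha).$$

Consider any sequence $\langle F_n\mid n\ge1\rangle\in V$ of finite subsets of $\nu^+$. Choose in $V$ numbers $m_n\ge n$ such that the $x_\alpha\restriction m_n$, $\alpha\in F_n$, are distinct. Let

$$J_n=\{\alpha\in F_n\mid k(\alpha)<m_n\}.$$

Then $f$ is injective on $F_n\setminus J_n$. Let $w(x)=1/n$ for the least $n$ with $x\in F_n\times m_n$, and $w(x)=0$ if there is none. This is a weight, so $(**)$ gives two facts.

(i) There is a constant $C$ with $|J_n|\le Cn$ for all $n$.

(ii) If the $F_n$ are pairwise disjoint, then $J_n=\emptyset$ for infinitely many $n$, since $\sum1/n$ diverges.

**Random reals.** A Baire null subset of $2^{\nu^+}$ coded in $V$ is contained in $\limsup_nU_n$, for a sequence in $V$ of clopen sets with $\mathbf m(U_n)\le2^{-n^2}$. Let $F_n$ be a finite support of $U_n$. The restriction of $z\circ f$ to $F_n\setminus J_n$ is uniformly distributed. So by (i),

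$$\mathbf m\{z\mid z\circ f\in U_n\}\le2^{|J_n|}\,\mathbf m(U_n)\le2^{Cn-n^2}.$$

By the Borel–Cantelli lemma in $V_2$, a $z$ random over $V_2$ has $z\circ f\in U_n$ for only finitely many $n$. Hence $z\circ f$ is random over $V$.

**Cohen reals.** Let $E\in V$ be dense in $\mathrm{Add}(\omega,\nu^+)$. Choose in $V$ finite functions $v_n$, with pairwise disjoint domains $F_n$, such that every point extending some $v_n$ extends a member of $E$. To construct $v_n$, treat in turn the finitely many assignments on $\bigcup_{i<n}F_i$.

Given a Cohen condition $u$, use (ii) to find $n$ with $J_n=\emptyset$ which exceeds the lengths of all sequences in $\mathrm{dom}\,u$. Then $f$ maps $F_n$ injectively outside $\mathrm{dom}\,u$. So $u$ can be extended to force $z\circ f\supseteq v_n$. Hence $z\circ f$ is Cohen generic over $V$. $\square$

For $\theta=\aleph_2$ the forcing has size $\aleph_2$ and preserves GCH, which recovers [Gi, Theorem 2.1]. For $\nu=\aleph_\omega$ we obtain a positive answer to the last question of [Gi, Section 1], for random as well as Cohen reals, in a model with only $\aleph_1$ reals. For larger $\theta$ our proof gives CH but not full GCH.

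**Question.** Can adding $\aleph_\omega$ random reals over a cardinal preserving extension satisfying GCH produce $\aleph_{\omega+1}$ random reals over $V$?
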